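\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{condB}{Condition~B}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\Hx{\widehat{x}}
\def\Hy{\widehat{y}}
\def\d{\mathrm{d}}
\def\I{\mathrm{i}}
\def\E{\mathrm{e}}
\def\NN{\mathbb{N}}
\def\ZN{\mathbb{Z}}
\def\RN{\mathbb{R}}
\def\CN{\mathbb{C}}
\def\TT{\mathbb{T}}
\def\B{\mathcal{B}}
\def\Y{\mathcal{Y}}
\def\W{\mathcal{W}}
\def\PN{\mathcal{P}_N}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Phaseless Signal Recovery at the Nyquist Rate\\ using Structured Modulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the sampling rate needed to recover a generic complex time-limited signal from the magnitudes of frequency samples taken after modulation. Pohl, Yang and Boche proved that four times the Nyquist rate suffices for all signals outside a set of first category. It is shown here that the Nyquist rate itself suffices, with a single modulation, and that no signal can be recovered at a lower rate. Finite sums of exponentials come arbitrarily close to this rate but do not attain it. Under the interpolation condition of Pohl, Yang and Boche, the least rate is exactly twice the Nyquist rate. Finally, for the recovery of \emph{all} signals with bounded Fourier transform, the factor four is optimal under uniform sampling, whereas slightly irregular sampling allows an arbitrarily small rate.
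\end{abstract}

\section{Introduction}
\label{sec:Intro}

Detectors in optics and crystallography record the intensity of a diffraction pattern and lose its phase \cite{Millane}. One such pattern does not determine a one-dimensional object, because the zeros of its Fourier transform may be reflected in the real axis \cite{Walther}. A common remedy is to record several patterns, each with a different mask behind the object. One then wants to know how many samples have to be taken in total.

For signals in $\CN^d$ the answer is known quite precisely. To recover all signals, $4d-4$ intensity measurements suffice \cite{CEHV}, and $4d-O(\log d)$ are necessary \cite{HMW}. To recover almost all signals, $2d$ measurements suffice \cite{BCE,Finkelstein}, and Xu has recently shown that fewer never do \cite{Xu}.

In infinite dimensional spaces the number of measurements is replaced by a sampling rate. Real band-limited signals are determined by their magnitudes at twice the Nyquist rate \cite{Thakur}. For complex time-limited signals, Pohl, Yang and Boche \cite[Theorem~5.1]{PYB}, extending \cite{YPB}, used masks which are finite sums of exponentials. They recovered every signal outside a set of first category at four times the Nyquist rate. Later schemes for all signals sample two functions at twice the Nyquist rate each, so that their total rate is again four \cite{Wellershoff,LNWZ}. Three times the Nyquist rate is enough if a signal need not be distinguished from its conjugate \cite{LLW,CWX}. We know of no earlier result below four times the Nyquist rate for generic recovery up to a constant phase.

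The present work finds the optimal rate in the theorem of \cite{PYB}, for the same signal spaces and the same notion of genericity. One mask and sampling at exactly the Nyquist rate suffice, and below this rate no signal is recoverable (Theorem~\ref{thm:Main}). So the factor two which is unavoidable in $\CN^d$ disappears. The mask is an absolutely convergent series of exponentials, obtained from Baire's theorem. For finite sums of exponentials, explicit masks achieve $1+1/L$ times the Nyquist rate for every $L$, while the Nyquist rate itself is impossible (Theorem~\ref{thm:Exp}). If the interpolation condition of \cite{PYB} is retained, the least rate is twice the Nyquist rate (Theorem~\ref{thm:CondB}), and a blockwise algorithm works at rates arbitrarily close to this value (Theorem~\ref{thm:Algo}).

These results rest on the fact that a vanishing magnitude carries no phase ambiguity. Thakur already observed in the real case that uniqueness at low rates depends on how many samples vanish \cite{Thakur}. We use vanishing samples to find a dense set of recoverable signals, and then show that such a dense set is automatically residual. A dense set of recoverable signals for the Gabor transform is studied in \cite{WellershoffDense}.

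Section~\ref{sec:Notation} fixes the notation, and Section~\ref{sec:Measurement} describes the sampling schemes and gives two criteria for generic recovery. The main theorem is proved in Section~\ref{sec:Main}, and Section~\ref{sec:Finite} treats finite sums of exponentials. Section~\ref{sec:All} turns to the recovery of all signals, where we obtain sharp answers in several cases but not in general. Section~\ref{sec:Summary} collects the rates and states what remains open.

\section{Notations and Preliminaries}
\label{sec:Notation}

\paragraph{Signal spaces}
We write $\Hx(z)=\int x(t)\,\E^{-\I zt}\,\d t$ for the Fourier-Laplace transform. After rescaling time, all signals are supported in $\TT=[-\pi,\pi]$, and the Nyquist rate equals $1$. The Bernstein space $\B^p_\sigma$ consists of the entire functions of exponential type at most $\sigma$ which are in $L^p$ on $\RN$. As in \cite{PYB}, the signal space $\Y^p$, $1\le p\le\infty$, consists of the distributions $x$ with $\Hx\in\B^p_\pi$. These spaces increase with $p$, and $\Y^2=L^2(\TT)$.

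For $1<p<\infty$ the map $x\mapsto\{\Hx(n)\}_{n\in\ZN}$ is an isomorphism of $\Y^p$ onto $\ell^p$ \cite[Lect.~20,~21]{Levin}, and we use the norm $\|x\|=\|\{\Hx(n)\}\|_{\ell^p}$. Let $\PN$ be the space of trigonometric polynomials of degree at most $N$, that is, of signals with $\Hx(n)=0$ for $|n|>N$. The union of the spaces $\PN$ is dense in $\Y^p$.

\paragraph{Large and small sets}
A set is \emph{residual} if its complement is of first category. We call a subset of $\Y^p$ \emph{algebraic} if it is the zero set of a polynomial in finitely many continuous real-linear functionals, and this polynomial does not vanish on all of $\Y^p$. An algebraic set is nowhere dense, and it is a null set for every nondegenerate Gaussian measure.

\section{Measurement Methodology}
\label{sec:Measurement}

A \emph{mask} is a function $w(t)=\int\E^{-\I\lambda t}\,\d\mu(\lambda)$, where $\mu$ is a finite complex measure on a horizontal strip of $\CN$. Then
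\[
 \widehat{wx}(z)=\int\Hx(z+\lambda)\,\d\mu(\lambda)\;,
\]
so that multiplication by $w$ is bounded on every $\Y^p$. Products and translates of masks are masks, and every smooth function agrees with a mask near $\TT$. If $\mu$ has finite support, we call $w$ an \emph{exponential sum}. These are the masks used in \cite{PYB}.

A \emph{scheme} consists of masks $w_1,\dots,w_M$ and a sampling period $\beta>0$. The \emph{data} of a signal $x$ are the numbers
\begin{equation}
\label{equ:Data}
 c^{(m)}_n=\big|\widehat{w_mx}(n\beta)\big|^2\;,\qquad m=1,\dots,M\;,\quad n\in\ZN\;,
\end{equation}
and the \emph{rate} of the scheme is $R=M/\beta$.

\begin{definition}
A signal $x\in\Y^p$ is \emph{recoverable} if every $y\in\Y^p$ with the same data has the form $y=\zeta x$ with $|\zeta|=1$.
\end{definition}

Note that $x$ is compared with all signals $y$, generic or not. The schemes of \cite[Theorem~5.1]{PYB} have $R\ge4$ and satisfy the following condition, whose name we keep.

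\begin{condB}
The masks are linear combinations of $\E^{-\I\lambda_1t},\dots,\E^{-\I\lambda_Kt}$. Consecutive blocks $\{n\beta+\lambda_k\}_{k=1}^K$ overlap, and their union $\Lambda$ is complete interpolating: each sequence in $\ell^p(\Lambda)$ is the restriction of exactly one function in $\B^p_\pi$.
\end{condB}

\subsection{A sufficient condition for generic recovery}

Let $1<p<\infty$ and $k\in\NN$. Denote by $E_k$ the set of those $x\in\Y^p$ for which there is a $y\in\Y^p$ with the same data and with
\begin{equation}
\label{equ:Ek}
 \|y\|\le k\qquad\text{and}\qquad
 \max_{|j|,|l|\le k}\big|\Hx(j)\overline{\Hx(l)}-\Hy(j)\overline{\Hy(l)}\big|\ge 1/k\;.
\end{equation}
The products $\Hx(j)\overline{\Hx(l)}$ determine $x$ up to a unimodular constant. Hence $\bigcup_kE_k$ is exactly the set of signals which are not recoverable.

\begin{lemma}
\label{lem:Category}
Fix $M$, $\beta$ and $1<p<\infty$. Suppose that $x_\nu\to x$ in $\Y^p$, that the masks of a sequence of schemes converge in operator norm to those of a limit scheme, and that $x_\nu\in E_k$ for the $\nu$th scheme. Then $x\in E_k$ for the limit scheme. In particular, if the recoverable signals of a scheme are dense in $\Y^p$, then they are residual.
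\end{lemma}

\begin{proof}
Choose $y_\nu$ for $x_\nu$ as in \eqref{equ:Ek}. Since $\Y^p$ is reflexive, a subsequence converges weakly to some $y$ with $\|y\|\le k$. The functionals in \eqref{equ:Data} converge in norm, so $y$ and $x$ have the same data in the limit scheme. The second inequality in \eqref{equ:Ek} involves only finitely many continuous functionals and also passes to the limit. Thus $x\in E_k$. For a fixed scheme this shows that $E_k$ is closed. If the recoverable signals are dense, each $E_k$ is therefore nowhere dense.
\end{proof}

\subsection{An obstruction to generic recovery}

The next lemma is the usual dimension count (cf.\ \cite{Xu}), applied along a finite dimensional subspace.

\begin{lemma}
\label{lem:Count}
Let $V\subset\Y^p$ be a subspace of complex dimension $d\ge1$. Suppose that all but at most $2d-2$ of the functionals $x\mapsto\widehat{w_mx}(n\beta)$ vanish on $V$. Then the recoverable signals lie in an algebraic set.
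\end{lemma}

\begin{proof}
Let $\ell_1,\dots,\ell_s$ be the functionals which do not vanish on $V$. For fixed $x$, the data of $x+h$ depend on $h\in V$ only through $\Phi_x(h)=(|\ell_j(x+h)|^2)_{j=1}^s$. The derivative of $\Phi_x$ at $h$ is $D(x+h)$, where
\[
 D(x):V\to\RN^s\;,\qquad g\mapsto\big(2\re\big(\overline{\ell_j(x)}\,\ell_j(g)\big)\big)_{j=1}^s\;.
\]
Let $\varrho\le2d-2$ be the largest rank of $D(x)$, $x\in\Y^p$, and fix a $\varrho\times\varrho$ minor which is not identically zero (the constant $1$ if $\varrho=0$). Its zero set is algebraic. For $x$ outside this set, $\Phi_x$ has constant rank $\varrho$ near $h=0$. Its level set through $0$ is then locally a manifold of dimension $2d-\varrho\ge2$. So the signals with the data of $x$ cannot all lie on the circle $\{\zeta x:|\zeta|=1\}$.
\end{proof}

\section{Phaseless Signal Recovery at the Nyquist Rate}
\label{sec:Main}

Consider the real Banach space of real valued masks $w(t)=\sum_{k\in\ZN}a_k\E^{\I kt}$ with the norm $\|w\|=\sum_k|a_k|<\infty$. Let $\W$ be the open subset of those masks which take both positive and negative values. We use one mask $w\in\W$ and $\beta=1$, so that $R=1$ and the data are
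\begin{equation}
\label{equ:OneMask}
 c_n=\big|\widehat{wx}(n)\big|^2=\Big|\sum_{k\in\ZN}a_k\,\Hx(n-k)\Big|^2\;,\qquad n\in\ZN\;.
\end{equation}

\begin{theorem}
\label{thm:Main}
\begin{enumerate}
\item[(a)] There is a residual set of masks $w\in\W$ with the following property. For every $1<p<\infty$, the signals which are recoverable from \eqref{equ:OneMask} form a residual subset of $\Y^p$, and this subset contains all trigonometric polynomials.
\item[(b)] If a scheme has rate $R<1$, then no signal in $\Y^p$, $1\le p\le\infty$, is recoverable.
\end{enumerate}
\end{theorem}

The zeros of the mask are essential in (a). If $w$ had none, multiplication by $w$ would be invertible by Wiener's lemma, and the phases of the samples could be changed at will. We shall perturb a given mask so that one sign change splits into very many zeros. The vanishing of $wx$ at these zeros then replaces the missing measurements.

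\begin{lemma}
\label{lem:Key}
Let $w_0\in\W$, $N\in\NN$ and $\epsilon>0$. There is a trigonometric polynomial $w\in\W$ with $\|w-w_0\|<\epsilon$ such that every $x\in\PN$ is recoverable from \eqref{equ:OneMask} in every $\Y^p$, $1<p<\infty$.
\end{lemma}

\begin{proof}
We may assume that the $\epsilon$-ball around $w_0$ lies in $\W$. Identify a sequence $u=\{u_n\}$ with the formal series $\sum_nu_nz^n$, and a trigonometric polynomial with a Laurent polynomial in $z=\E^{\I t}$. If $u_n=\Hx(n)$, then the data are the squared moduli of the coefficients of $wu$.

\emph{Step 1: the mask.}
Let $\rho_0,\dots,\rho_{4N}$ be the polynomials $1$, $1+z^d$ and $1+\I z^d$ with $1\le d\le2N$, and put $r_0=\sum_jz^{(4N+1)j}\rho_j$. If $u$ has its exponents in $[-N,N]$, then the summands of $r_0u$ have disjoint sets of exponents. The moduli of the coefficients of $r_0u$ therefore include $|u_n|$, $|u_n+u_{n-d}|$ and $|u_n+\I u_{n-d}|$. By polarization,
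\begin{equation}
\label{equ:Polar}
 \text{these moduli determine such a $u$ up to a unimodular constant.}
\end{equation}
Choose a real trigonometric polynomial $P$ with $\|P-w_0\|<\epsilon/2$. After adding a small real constant, we may assume that $P$ and $r_0$ have no common zero in $\CN\setminus\{0\}$. Put $r=\delta r_0$ and $r^*(z)=\overline{r(1/\overline z)}$. Here $\delta>0$ is so small that twice the $\ell^1$-norm of the coefficients of $r$ is less than $\epsilon/2$ and less than the maximum of $|P|$ on the unit circle. For $L\in\NN$ define
\[
 w=P+z^Lr+z^{-L}r^*\;.
\]
Then $w$ is real on the unit circle and $\|w-w_0\|<\epsilon$.

On the unit circle, $\Delta=P^2-4rr^*$ equals $P^2-4|r|^2$. It is positive where $|P|$ is maximal. Since $P$ changes sign, it has a zero on the circle, and $\Delta<0$ on a closed arc $J$ around this zero. In particular $\Delta$ has a zero of odd order, so it is not a square in the field $\CN(z)$. It follows that
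\[
 F(s)=r\,s^2+P\,s+r^*
\]
is irreducible over $\CN(z)$.

On $J$ we have $w=P+2|r|\cos(Lt+\phi(t))$, where $\phi$ is a continuous argument of $r$, and $|P|<2|r|$. Thus $w$ has the sign $(-1)^j$ wherever $Lt+\phi(t)=j\pi$, and the number of its zeros on $J$ tends to infinity with $L$. Let $D=N+\max(\deg P,\deg r)$. Fix $L>2D$ so large that $w$ has more than $8D$ distinct zeros on the unit circle.

\emph{Step 2: a competing signal.}
Let $x\in\PN$ and $y\in\Y^p$ have the same data, and let $u$ and $v$ be their sample sequences. Then $v_n\to0$ as $|n|\to\infty$. The product $wu$ consists of the three separate blocks $Pu$, $z^Lru$ and $z^{-L}r^*u$. The coefficients of $wv$ have the same moduli, so
\[
 wv=C_0+z^LC_++z^{-L}C_-\;,
\]
where $C_0$ and $C_\pm$ have their exponents in $[-D,D]$, and the coefficients of $C_+$ and of $ru$ have equal moduli.

We claim that the Laurent polynomial $wv$ vanishes at every zero $z_0$ of $w$ on the unit circle. Write $w=(z-z_0)w_1$ and $v'=w_1v$. Then $v'_n\to0$, and $v'_{n-1}=z_0v'_n$ for large $|n|$. Since $|z_0|=1$, the sequence $v'$ has finite support. Hence $wv=(z-z_0)v'$ vanishes at $z_0$.

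\emph{Step 3: divisibility.}
Put $G(s)=C_+s^2+C_0s+C_-$. The $4\times4$ Sylvester determinant of $F$ and $G$ is a Laurent polynomial in $z$ with exponents in $[-4D,4D]$. It vanishes at each zero $z_0$ of $w$ on the circle, because $s=z_0^L$ is then a common root of $F$ and $G$. There are more than $8D$ such zeros, so the determinant vanishes identically. As $F$ is irreducible, it divides $G$. This means that
\[
 (C_+,C_0,C_-)=Y\cdot(r,P,r^*)\qquad\text{for some }Y\in\CN(z)\;.
\]
Since $r$ and $P$ have no common zero in $\CN\setminus\{0\}$, the function $Y$ is a Laurent polynomial, and $w(v-Y)=0$.

For $z_0\ne0$, a sequence annihilated by $z-z_0$ is geometric, and it tends to zero in both directions only if it vanishes. Factoring $w$ into linear factors and a monomial, we conclude that $v=Y$. So $rv=C_+$, and the coefficients of $rv$ and $ru$ have equal moduli. Comparing the extreme exponents shows that $v$ has its exponents in $[-N,N]$. Now \eqref{equ:Polar} gives $v=\zeta u$ with $|\zeta|=1$.
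\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
(a) For integers $q\ge2$ and $k,N\ge1$, let $\mathcal O(q,k,N)$ be the set of $w\in\W$ for which $E_k\subset\Y^q$ contains no $x\in\PN$ with $\|x\|\le N$. These signals $x$ form a compact set, and the operator norm of $w$ is at most $\|w\|$. So $\mathcal O(q,k,N)$ is open by Lemma~\ref{lem:Category}, and it is dense by Lemma~\ref{lem:Key}. The intersection of all these sets is residual in $\W$, and in particular nonempty.

For $w$ in the intersection, every trigonometric polynomial is recoverable in every $\Y^q$, and hence in every $\Y^p$ with $1<p<\infty$. The trigonometric polynomials are dense, so Lemma~\ref{lem:Category} proves (a).

(b) Put $\tau=2\pi/\beta$. Since $M\tau<2\pi$, there is an open interval $I$ whose translates $I+k\tau$, $k=0,\dots,M$, are disjoint and lie in $\TT$. Let $h$ be a continuous function supported in these translates, and write $\mathbf h(t)=(h(t+k\tau))_k$ and $A(t)=[w_m(t+k\tau)]_{m,k}$. Then
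\begin{equation}
\label{equ:Alias}
 \widehat{w_mh}(n\beta)=\int_I\big[A(t)\mathbf h(t)\big]_m\,\E^{-\I n\beta t}\,\d t\;.
\end{equation}
The matrix $A(t)$ has $M+1$ columns, and its largest rank $\varrho$ on $I$ is at most $M$. Shrink $I$ so that some $\varrho\times\varrho$ minor has no zero there. Cramer's rule gives a vector $\mathbf g(t)\ne0$ with $A(t)\mathbf g(t)=0$ whose entries are $0$ or signed minors of $A(t)$. These entries are masks. Take $\mathbf h=\varphi\,\mathbf g$ with $0\ne\varphi\in C_c^\infty(I)$. Then $0\ne h\in\Y^1$, and all samples \eqref{equ:Alias} vanish. For any $x$, the unbounded family $x+sh$, $s\in\CN$, has the data of $x$.
\end{proof}

\begin{remark}
A recoverable signal $x\in\Y^p$, $1<p<\infty$, can be approximated from finitely many samples. Let $y_N$ have minimal norm among the signals which share the data of $x$ for $|n|\le N$. It exists by weak compactness, and $\|y_N\|\le\|x\|$. Every weak limit of a subsequence has the data of $x$ and so equals some $\zeta x$. By the uniform convexity of $\ell^p$, this subsequence converges in norm. Thus $\min_{|\zeta|=1}\|y_N-\zeta x\|\to0$.
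\end{remark}

\section{Signal Recovery with Finitely Many Exponentials}
\label{sec:Finite}

Throughout this section $1<p<\infty$, and all masks are exponential sums.

\subsection{Rates close to the Nyquist rate}

\begin{theorem}
\label{thm:Exp}
\begin{enumerate}
\item[(a)] Let $L\in\NN$. For $\beta=L$ and the masks $1,\E^{-\I t},\dots,\E^{-\I(L-1)t}$ and $\E^t$, the recoverable signals are residual in $\Y^p$. This scheme has rate $R=1+1/L$.
\item[(b)] For every scheme of exponential sums with $R=1$, the recoverable signals lie in an algebraic set.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The data give $|\Hx(n)|$ and $|\Hx(nL+\I)|$ for $n\in\ZN$. By Lemma~\ref{lem:Category} it suffices to find a dense set of recoverable signals in each $\PN$. The signals $x\in\PN$ correspond to the polynomials $U$ of degree at most $2N$ by
\[
 \Hx(z)=\frac{\sin(\pi z)\,U(z)}{\prod_{|n|\le N}(z-n)}\;.
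\]
Let $z^\sharp=\overline z+2\I$ be the reflection in the line $\RN+\I$. Suppose that $U$ has $2N$ zeros $z_j\ne0$ and that
\begin{equation}
\label{equ:Flip}
 \prod_{j\in S}|z_j^\sharp|^2\ne\prod_{j\in S}|z_j|^2\qquad\text{for all nonempty }S\subset\{1,\dots,2N\}\;.
\end{equation}
Each of these conditions excludes the zero set of a nonzero real polynomial. So such $U$ are dense.

If $y$ has the data of $x$, then $y\in\PN$. Its polynomial $V$ satisfies $|V|=|U|$ at infinitely many points of $\RN+\I$. Hence $V(z)\overline{V(z^\sharp)}=U(z)\overline{U(z^\sharp)}$ for all $z$. Up to a unimodular constant, $V$ therefore arises from $U$ by replacing $z_j$ with $z_j^\sharp$ for the $j$ in some set $S$ (cf.\ \cite{Walther}). But $|V(0)|=|U(0)|$, and so $S$ is empty by \eqref{equ:Flip}.

(b) Now $\beta=M$. Formula \eqref{equ:Alias} holds with $I=[-\pi,-\pi+\tau]$ and $k=0,\dots,M-1$, and $A(t)$ is a square matrix of entire functions. If $\det A\equiv0$, the proof of Theorem~\ref{thm:Main}(b) shows that no signal is recoverable.

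Otherwise $\det A$ has finitely many zeros in $I$. Choose a polynomial $\theta\ne0$ in $\E^{\I\beta t}$, of degree $d_0$ say, such that $\theta A^{-1}$ is analytic on $I$ and vanishes to third order at both endpoints. For each polynomial $q$ in $\E^{\I\beta t}$ of degree less than $d$, define $h$ by
\[
 \mathbf h=q\,\theta\,A^{-1}(1,0,\dots,0)^{\mathrm T}\;.
\]
Extended by zero, $h$ is twice continuously differentiable on $\RN$, so $h\in\Y^1$. These functions form a space of dimension $d$. By \eqref{equ:Alias}, their samples vanish unless $m=1$ and $0\le n<d+d_0$. Lemma~\ref{lem:Count} applies with $d=d_0+2$.
\end{proof}

\subsection{Rates under Condition~B}

\begin{theorem}
\label{thm:CondB}
\begin{enumerate}
\item[(a)] For $\beta=1$ and the two masks $1$ and $\I\E^{-\I t}+1+\E^{\I t}$, the recoverable signals are residual in $\Y^p$. This scheme satisfies Condition~B and has rate $R=2$.
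\item[(b)] For every scheme which satisfies Condition~B and has rate $R<2$, the recoverable signals lie in an algebraic set.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Here $\Lambda=\ZN$. With $u_n=\Hx(n)$, the data give $|u_n|$ and $|\I u_{n+1}+u_n+u_{n-1}|$. By Lemma~\ref{lem:Category} and shift invariance, it suffices to find a dense set of recoverable sequences supported in $\{0,\dots,d\}$, for each $d\ge2$. We choose $u_0,\dots,u_d$ in this order, each outside finitely many lines and circles which depend on its predecessors. This produces a dense set. First we require
\begin{equation}
\label{equ:Avoid}
 u_n\ne0\;,\qquad |u_n|\ne|u_{n-1}|\;,\qquad |2u_n+u_{n-1}|\ne|u_{n-1}|\qquad(0\le n\le d)\;.
\end{equation}
Let $\mathcal C_n$ be the set of vectors $(v_0,\dots,v_n)$ with $v_n=u_n$ and, putting $v_{-1}=0$,
\[
 |v_j|=|u_j|\;,\qquad |\I v_{j+1}+v_j+v_{j-1}|=|\I u_{j+1}+u_j+u_{j-1}|\qquad(0\le j<n)\;.
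\]
By \eqref{equ:Avoid} we have $v_j+v_{j-1}\ne0$. Given $v_0,\dots,v_j$, the entry $v_{j+1}$ thus lies on two circles with different centers. It follows that $\mathcal C_n$ is finite. We arrange by induction that
\begin{equation}
\label{equ:NoMerge}
 v\in\mathcal C_n\text{ and }v_{n-1}=u_{n-1}\quad\text{imply}\quad v=(u_0,\dots,u_n)\;.
\end{equation}
This is trivial for $n=0$. If $v\in\mathcal C_{n+1}$ and $v_n=u_n$, then $(v_0,\dots,v_n)\in\mathcal C_n$ and
$|\I u_{n+1}+u_n+v_{n-1}|=|\I u_{n+1}+u_n+u_{n-1}|$.
Unless $v_{n-1}=u_{n-1}$, this confines $u_{n+1}$ to one of finitely many lines. Avoiding these lines gives \eqref{equ:NoMerge} for $n+1$.

Now let $v$ have the data of $u$. It is supported in $\{0,\dots,d\}$. After multiplying $u$ and $v$ by unimodular constants, we may assume that $v_{d-1}=u_{d-1}=\rho>0$. The data at $n=d$ give $|v_d|=|u_d|$ and $|v_d+\rho|=|u_d+\rho|$, so $v_d=u_d$ or $v_d=\overline{u_d}$. In the first case $v=u$ by \eqref{equ:NoMerge}. In the second case the data at $n=d-1$ give
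\[
 |\I u_d-\rho-\overline{v_{d-2}}|=|\I u_d+\rho+u_{d-2}|\;.
\]
The points $\rho+\overline{v_{d-2}}$ and $-\rho-u_{d-2}$ are distinct, because $|2\rho+u_{d-2}|\ne|u_{d-2}|=|v_{d-2}|$. As $\mathcal C_{d-1}$ is finite, $u_d$ is again confined to finitely many lines, which we also avoid.

(b) The set $\Lambda$ is a disjoint union of $Q$ progressions $\mu_j+\beta\ZN$. We have $Q\ge\beta$. Otherwise, for small $\epsilon>0$, the function
\[
 z^{-2}\sin^2(\epsilon z)\prod_{j=1}^Q\sin\big(\pi(z-\mu_j)/\beta\big)
\]
would belong to $\B^p_\pi$ and vanish on $\Lambda$.

Let $V$ consist of the signals whose transforms vanish on $\Lambda$, except possibly at the points $\mu_j+n\beta$ with $0\le n<N$. By Condition~B, $\dim V=QN$. At most $M(N+N_0)$ of the sampling functionals are nonzero on $V$, where $N_0$ does not depend on $N$. Since $M<2\beta\le2Q$, Lemma~\ref{lem:Count} applies for large $N$.
\end{proof}

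\subsection{A blockwise algorithm}

The theorem of \cite{PYB} comes with an explicit exceptional set and a reconstruction block by block. Both features can be kept at any rate $2+1/L$. As in the finite dimensional construction of \cite{Finkelstein}, one additional measurement resolves many twofold ambiguities at once.

\begin{theorem}
\label{thm:Algo}
Let $\beta=L\in\NN$, and take the $2L+1$ masks
\[
 \E^{-\I kt}\quad(0\le k<L)\;,\qquad 1+\E^{-\I kt}\quad(1\le k\le L)\;,\qquad 1+\I\sum_{k=1}^L\E^{-\I kt}\;.
\]
This scheme satisfies Condition~B. A signal $x\in\Y^p$ is recoverable if, for all $n\in\ZN$ and all nonempty $S\subset\{1,\dots,L\}$,
\begin{equation}
\label{equ:Explicit}
 \sum_{k\in S}\im\big(\Hx(nL+k)\,\overline{\Hx(nL)}\big)\notin\big\{0,\,|\Hx(nL)|^2\big\}\;.
\end{equation}
The signals which violate \eqref{equ:Explicit} form a countable union of algebraic sets.
\end{theorem}

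\begin{proof}
Again $\Lambda=\ZN$, and the last assertion is clear. Fix $n$ and write $f_k=\Hx(nL+k)$. By \eqref{equ:Explicit} we have $f_0\ne0$, so we may put $f_k/f_0=a_k+\I b_k$ and $b_S=\sum_{k\in S}b_k$. The data contain $|f_0|,\dots,|f_L|$, the last of these from block $n+1$. Together with $|f_0+f_k|$ they give $a_k$ and $|b_k|$. The last mask gives $(1-\sum_kb_k)^2+(\sum_ka_k)^2$, and hence $|1-\sum_kb_k|$.

Reversing the signs of the $b_k$ on a nonempty set $S$ preserves this value only if $b_S=0$ or $b_{S^c}=1$. Both cases are excluded by \eqref{equ:Explicit}. So exactly one of the $2^L$ sign patterns fits the data, and a search yields all ratios $f_k/f_0$. The ratio $f_L/f_0\neq0$ links the block to the next one. After fixing the phase of $\Hx(0)$, one thus obtains all samples $\Hx(j)$, $j\in\ZN$, and these determine $x$.
\end{proof}

\section{Reconstruction of All Signals}
\label{sec:All}

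If no exceptional set is allowed, the factor four reappears. We deduce this from the topological bound of Heinosaari, Mazzarella and Wolf, in a slightly weakened form.

\begin{theorem}[\cite{HMW}]
\label{thm:HMW}
If the values of $m$ Hermitian forms on $\CN^d$ determine every unit vector up to a unimodular constant, then $m\ge4d-4-2\log_2d$.
\end{theorem}

\begin{theorem}
\label{thm:Four}
If a scheme has rate $R<4$, then some signal in $\Y^\infty$ is not recoverable. If each mask is a multiple of a single exponential $\E^{-\I\lambda_mt}$, $\lambda_m\in\CN$, the same holds in every $\Y^p$, $1\le p\le\infty$. Conversely, the masks $1$ and $\E^t$ make every signal recoverable at every rate $R>4$.
\end{theorem}

\begin{proof}
Let $N\in\NN$, and consider the $d\ge N\beta-1$ points $t_j=2\pi j/(N\beta)$, $j\in\ZN$, which lie in $(-\pi,\pi)$. For $v\in\CN^d$ put $x_v=\sum_jv_j\delta_{t_j}\in\Y^\infty$. Its samples
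\[
 \widehat{w_mx_v}(n\beta)=\sum_jv_j\,w_m(t_j)\,\E^{-2\pi\I jn/N}
\]
have period $N$ in $n$. So the data of $x_v$ are the values of $MN$ Hermitian forms at $v$. Since $M<4\beta$, we have $MN<4d-4-2\log_2d$ for large $N$. By Theorem~\ref{thm:HMW}, two unit vectors which are not proportional give the same data.

If the masks are single exponentials, replace $x_v$ by $\sum_jv_j\varphi(t-t_j)$, where $\varphi\ne0$ is smooth with sufficiently small support around $0$. This signal is in $\Y^1$. Its samples are those of $x_v$ multiplied by $\widehat\varphi(n\beta+\lambda_m)$, so the same two vectors give the same data.

For the converse we have $\beta<1/2$. If $x$ and $y$ have the same data, then $|\Hx(\omega+\I\eta)|^2-|\Hy(\omega+\I\eta)|^2$ extends to a function of $\omega$ in $\B^\infty_{2\pi}$, for $\eta=0$ and $\eta=1$. This function vanishes on $\beta\ZN$, hence identically. Lemma~\ref{lem:Lines} in the appendix gives $y=\zeta x$.
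\end{proof}

\begin{remark}
\label{rem:Two}
For general masks and $p<\infty$ we can only show that $R\ge2$ is necessary, by the complement argument of \cite{BCE}. Suppose that $R<2$. Splitting $n$ into residue classes modulo $N$ turns the scheme into one with $MN$ masks and period $N\beta$. For large $N$ these masks can be divided into two groups, each of rate less than $1$. The proof of Theorem~\ref{thm:Main}(b) gives nonzero signals $g,h\in\Y^1$ whose samples vanish for the first and the second group, respectively. Then $g+h$ and $g-h$ have the same data. If they differ by a unimodular constant, then $g$ and $h$ are proportional, and $g$ has the data of $0$.
\end{remark}

All lower bounds so far concern the uniform sampling points $n\beta$. They fail completely after an exponentially small perturbation of these points. The reason is Landau's phenomenon for spectra with periodic gaps \cite{Landau,OU}.

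\begin{theorem}
\label{thm:Irregular}
Let $\beta>1$ and $\omega_n=n\beta+2^{-|n|}$. There are $56$ smooth masks $w_m$ such that every $x\in\Y^\infty$ is determined, up to a unimodular constant, by the numbers $|\widehat{w_mx}(\omega_n)|$, $m=1,\dots,56$, $n\in\ZN$. The average sampling rate $56/\beta$ can thus be made arbitrarily small.
\end{theorem}

\begin{proof}
Put $\tau=2\pi/\beta$. Choose smooth $\tau$-periodic functions $\chi_1,\dots,\chi_7$ with sum $1$, each supported modulo $\tau$ in an arc of length $\ell<\tau/6$. As masks we take $\chi_j$ and $\E^t\chi_j$, together with $\chi_j+\chi_l$ and $\chi_j+\I\chi_l$ for $j<l$.

Let $w$ be one of these masks, with support $S$, and suppose that $x$ and $y$ give the same measurements. The function $F=|\widehat{wx}|^2-|\widehat{wy}|^2$ is bounded on $\RN$, and its inverse Fourier transform has compact support in $S-S$. Modulo $\tau$, this set is covered by three arcs of total length $6\ell<\tau$. So $F=0$ by Lemma~\ref{lem:Gaps}.

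Lemma~\ref{lem:Lines}, applied to the masks $\chi_j$ and $\E^t\chi_j$, now gives $\chi_jy=\zeta_j\chi_jx$ with $|\zeta_j|=1$. Suppose that $j<l$ and that $\chi_jx$ and $\chi_lx$ are both nonzero. Choose a real point where their transforms have nonzero values $a$ and $b$. Then
\[
 |\zeta_ja+\zeta_lb|=|a+b|\qquad\text{and}\qquad|\zeta_ja+\I\zeta_lb|=|a+\I b|\;,
\]
which forces $\zeta_j=\zeta_l$. Summing over $j$ gives $y=\zeta x$.
\end{proof}

\section{Discussion and Outlook}
\label{sec:Summary}

For uniform sampling, the optimal rates in multiples of the Nyquist rate are as follows.
\begin{center}
\begin{tabular}{llll}
\hline
signals & masks & optimal rate & Theorem\\
\hline
residual in $\Y^p$, $1<p<\infty$ & arbitrary & $1$, attained & \ref{thm:Main}\\
residual in $\Y^p$, $1<p<\infty$ & exponential sums & $1$, not attained & \ref{thm:Exp}\\
residual in $\Y^p$, $1<p<\infty$ & Condition~B & $2$, attained & \ref{thm:CondB}\\
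all of $\Y^\infty$ & arbitrary & $4$ (infimum) & \ref{thm:Four}\\
all of $\Y^p$, $1\le p<\infty$ & single exponentials & $4$ (infimum) & \ref{thm:Four}\\
\hline
\end{tabular}
\end{center}

The first three rows use the notion of genericity of \cite{PYB}, which is that of category. We do not claim that the exceptional sets in Theorems~\ref{thm:Main}, \ref{thm:Exp} and \ref{thm:CondB} are small in the sense of measure. The exceptional set in Theorem~\ref{thm:Algo} is a null set for every nondegenerate Gaussian measure. By Theorem~\ref{thm:CondB}(b), the infimum of the rates under Condition~B is therefore $2$ for almost sure recovery as well.

All our results concern exact data. Phase retrieval from frame coefficients is never uniformly stable in infinite dimensions \cite{CCD}, and we give no estimates for noisy measurements.

The main question left open is the optimal rate for recovering \emph{every} signal in $\Y^p$, $p<\infty$, with general masks and uniform sampling. By Remark~\ref{rem:Two} and Theorem~\ref{thm:Four} it lies between $2$ and $4$. Theorem~\ref{thm:Irregular} shows that any proof of a lower bound has to use more than the density of the sampling points.

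\appendix
\section*{Appendix: Two auxiliary lemmas}
\renewcommand{\thesection}{A}
\setcounter{theorem}{0}

Both lemmas are essentially known, and we include proofs for the spaces needed here. The first is the two-line argument of \cite{MW,Wellershoff}. The second is a form of Landau's theorem \cite{Landau} due to Olevskii and Ulanovskii, see \cite{OU}.

\begin{lemma}
\label{lem:Lines}
If $f,g\in\B^\infty_\pi$ and $|f|=|g|$ on $\RN$ and on $\RN+\I$, then $g=\zeta f$ with $|\zeta|=1$.
\end{lemma}

\begin{proof}
We may assume that $f,g\ne0$. The meromorphic function $h=g/f$ satisfies $h(z)\overline{h(\overline z)}=1=h(z)\overline{h(\overline z+2\I)}$, so it has period $2\I$. If $h$ had a zero or pole $z_0$, then $g$ or $f$ would vanish on $z_0+2\I\NN$. This violates the Blaschke condition, since $\E^{\I\pi z}f$ and $\E^{\I\pi z}g$ are bounded in the upper half-plane. So $f$ and $g$ have the same zeros, and $h(z)=\E^{az+b}$ by Hadamard's theorem. Since $|h|=1$ on both lines, $a=0$.
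\end{proof}

\begin{lemma}
\label{lem:Gaps}
Let $\beta>1$ and $\tau=2\pi/\beta$. Let $F$ be bounded on $\RN$ and the Fourier transform of a distribution whose support is compact and misses $J+\tau\ZN$, for some nonempty open interval $J$. If $F(\omega_n)=0$ for all $\omega_n=n\beta+2^{-|n|}$, $n\in\ZN$, then $F=0$.
\end{lemma}

\begin{proof}
After multiplying $F$ by an exponential, we may assume that the support lies in finitely many intervals $k\tau+[-a,a]$ with $k\ge0$ and $a<\tau/2$. Smooth cutoffs give a finite sum $F(\omega)=\sum_k\E^{-\I k\tau\omega}F_k(\omega)$ with $F_k\in\B^\infty_a$. We rearrange it as
\[
 F(\omega)=\sum_k\big(\E^{-\I\tau\omega}-1\big)^kH_k(\omega)\;,\qquad H_k\in\B^\infty_a\;.
\]
Suppose that $F\ne0$, and let $H=\widehat h$ be the first nonzero $H_k$. The numbers $\E^{-\I\tau\omega_n}-1$ are nonzero and $O(2^{-|n|})$. So $F(\omega_n)=0$ implies $H(\omega_n)=O(2^{-|n|})$. Since $H'$ is bounded on $\RN$, also $H(n\beta)=O(2^{-|n|})$. By Poisson's formula,
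\[
 \tau\sum_{j\in\ZN}h(t+j\tau)=\sum_{n\in\ZN}H(n\beta)\,\E^{\I n\beta t}\;.
\]
The right hand side is real analytic, and the left hand side vanishes on $(a,\tau-a)$. Hence both sides vanish. The translates of $h$ have disjoint supports, so $h=0$, a contradiction.
\end{proof}

\end{document}
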